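# Convergent deformations of holomorphic pairs from scattering diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan–Leung–Ma and Fantini showed that scattering diagrams appear in the limit $\hbar\to0$ of formal Maurer–Cartan solutions. We prove a non-formal version for holomorphic pairs with any finite number of initial walls. We solve the equation in the Hodge gauge $\bar\partial^*\Phi=0$ and show that the sum over trees converges on a domain independent of $\hbar$. Its Fourier modes concentrate exponentially on the scattering diagram, and its holonomies equal the wall-crossing factors up to $O(e^{-c/\hbar})$. This realises 2d-4d wall-crossing formulas, for charge lattices of any rank, by actual complex manifolds with holomorphic bundles.

## 1. Introduction

Fukaya [Fu] proposed that quantum corrections to a semi-flat complex structure are given by a Maurer–Cartan (MC) solution whose Fourier modes concentrate on trees as $\hbar\to0$. The best previous results known to me are the following.

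- Chan, Leung and Ma [CLM1] treat two transversal walls, without a bundle, over $\mathbb C[[t]]$. They recover the wall-crossing factors with error $O(\hbar^{1/2})$. They prove a global version over $\mathbb C[[q]]$ in [CLM2].
- Leung, Ma and Young [LMY] treat finitely many hyperplanes and Lie algebras graded by a strictly convex cone. They work formally, in a quotient algebra that retains only the limit $\hbar\to0$.
- Fantini [Fa, Theorems 1.1 and 1.2] treats pairs $(X,E)$ with $E$ trivial, for two walls in dimension two, formally and to leading order in $\hbar$. Her application to 2d-4d formulas assumes a rank two charge lattice and a special form of the degeneracies $\omega$.

All these MC solutions are formal series. The local constructions also replace the Hodge-theoretic propagator by integration along lines. Analytic results of a different kind exist for Čech gluing data [KS2] and for Ooguri–Vafa-type hyperkähler models [FZ].

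**What is new.** The Main Theorem (§2.5) gives the following improvements.

1. **Convergence.** For convergent initial factors, the series converges on a domain independent of $\hbar$. In dimension two the formal parameters can be set equal to $1$. The result is a holomorphic pair outside $O(\hbar)$-neighbourhoods of the initial points of the walls.
2. **Hodge gauge.** The propagator is Kuranishi's $\bar\partial^*G$. On each nonzero Fourier mode, $G$ is the Green operator of a Witten Laplacian.
3. **Exponential accuracy.** The wall-crossing factors are recovered with error $O(e^{-c/\hbar})$.
4. **General initial data.** The number of walls, the rank and the dimension are arbitrary. In dimension two the directions need not lie in a strictly convex cone.
5. **2d-4d formulas** are realised without Fantini's two assumptions (§8).

To my knowledge, items 1–3 are new even without a bundle.

**Scope.** The background is flat and $E$ is trivial, as in [Fa]. In dimension greater than two, all walls are parallel to one codimension two subspace, as in [CLM1]. I do not treat curved backgrounds, the general hyperplane arrangements of [LMY], or the compact geometry of [CLM2]. The asymptotic statements hold mode by mode.

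**Sources of the method.** The iteration is Kuranishi's [Ku] and the weighted estimate is Agmon's [Ag]. Agmon distances along trees are used in [CLM3], and point sources appear in [CM]. The quotient by negligible terms in §7 is a variant of one in [CLM1].

## 2. Setting and main theorem

### 2.1 The Kodaira–Spencer algebra

Let $n\ge2$, $r\ge0$ and $0<\hbar\le1$. Let $M\subset\mathbb R^n$ be a lattice with dual $M^*$, and put
$$X=\mathbb C^n/2\pi iM^*,\qquad E=\mathcal O_X^{\oplus r},\qquad w^m=e^{-\langle m,\zeta\rangle}\quad(m\in M).$$
Write $\xi=(\operatorname{Re}\zeta_1,\operatorname{Re}\zeta_2)$ and $x=\hbar\xi$. Diagrams live in the $x$-plane. For $n=2$, the map $x$ is the usual torus fibration. Let $v(m)\in\mathbb R^2$ consist of the first two coordinates of $m$.

Regard $(A,b)\in\mathfrak a=\mathfrak{gl}_r\oplus\mathbb C^n$ as the operator $A+\partial_b$ on sections of $E$, where $\partial_b=\sum b^j\partial_{\zeta_j}$. On functions it acts by $\partial_b$. The commutator and $\bar\partial$ make $\Omega^{0,\bullet}(X,\operatorname{End}E\oplus T^{1,0}X)$ a differential graded Lie algebra. A Hermitian metric on $E$ only changes the splitting of these operators into two parts, so the algebra of [Fa] is isomorphic to this one.

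For the flat metric,
$$\bar\partial^*=-\sum_j\iota_{\partial_{\bar\zeta_j}}\partial_{\zeta_j},\qquad \square=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial=-\sum_j\partial_{\zeta_j}\partial_{\bar\zeta_j}.$$

The **initial data** are distinct points $p_1,\dots,p_\ell\in\mathbb R^2$, called sources, vectors $m_i\in M$ with $v_i=v(m_i)\neq0$, and factors
$$\theta_i=\exp\sum_{k\ge1}z_i^k\,(A_{ik}+\partial_{b_{ik}}),\qquad \langle m_i,b_{ik}\rangle=0,\qquad z_i=t_i\,e^{\langle v_i,p_i\rangle/\hbar}\,w^{m_i}.$$
The $i$-th initial wall is $p_i+\mathbb R_{\ge0}v_i$. We call $\theta_i$ *convergent* if $|A_{ik}|+|b_{ik}|\le C^k$ for some $C$.

A *charge* is a nonzero $\gamma\in\mathbb N^\ell$. Its degree is $|\gamma|=\sum\gamma_i$, and $\mathbf e_i$ denotes the $i$-th unit vector. Put
$$m_\gamma=\sum\gamma_im_i,\quad v_\gamma=\sum\gamma_iv_i,\quad z^\gamma=\prod z_i^{\gamma_i},\quad f_\gamma(x)=\sum\gamma_i\langle v_i,x-p_i\rangle .$$
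We assume throughout that
$$|m_\gamma|\le C|v_\gamma|\quad\text{for all }\gamma.\tag{1}$$
This is automatic if $n=2$. It is also automatic in the *half-plane case*, where all $v_i$ lie in an open half-plane. By (1), $c_0:=\inf\{|v_\gamma|:v_\gamma\ne0\}$ is positive.

Let $\mathfrak g^q$ consist of the formal sums $\sum_\gamma\alpha_\gamma z^\gamma$, where each *coefficient* $\alpha_\gamma$ is an $\mathfrak a$-valued $q$-form in $d\bar\zeta_1,d\bar\zeta_2$ that depends smoothly on $\xi$ alone. These spaces are closed under the bracket, $\bar\partial$ and $\bar\partial^*$. Identify $d\bar\zeta_a$ with $d\xi_a$. Then $\bar\partial$ acts on coefficients as $\frac12d$. The symbols $\partial_a,\nabla,\Delta$ always refer to $\xi$.

Let $\mathbb V$ be the exponential of the Lie algebra of elements of $\mathfrak g^0$ with constant coefficients. Its group law does not depend on $\hbar$. The conditions $\langle m_\gamma,b_\gamma\rangle=0$ define Fantini's extended tropical vertex group inside it.

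### 2.2 The propagator

For a coefficient $\alpha$ of charge $\gamma$, put $\hat\alpha=e^{-f_\gamma/\hbar}\alpha$. With $v=v_\gamma$, the operators act on $\hat\alpha$ by
$$\partial_{\bar\zeta_a}=\tfrac12(\partial_a+v^a),\quad \partial_{\zeta_a}=\tfrac12(\partial_a-v^a)\quad(a=1,2),\qquad \partial_{\bar\zeta_j}=0,\quad\partial_{\zeta_j}=-m_\gamma^j\quad(j>2).\tag{2}$$
Hence $\square=\frac14(|v|^2-\Delta)$.

If $v\ne0$, let $G$ be the inverse of $\square$ on $L^2(\mathbb R^2)$, and put $H=\bar\partial^*G$.

If $v=0$, put $H=\chi\,\bar\partial^*G_0\,\chi$. Here $G_0$ is convolution with $-\frac2\pi\log|\xi|$, and $\chi(\xi)=\chi_0(\hbar^2\xi)$ for a fixed $\chi_0\in C_c^\infty$ equal to $1$ on the unit disc.

Let $U_\hbar=\mathbb R^2$ in the half-plane case, where no $v_\gamma$ vanishes. Otherwise let $U_\hbar=\{|x|<1/\hbar\}$. Since $\mathfrak g^3=0$, over $U_\hbar$ we have
$$\bar\partial H=1\ \text{ on 2-forms},\qquad \bar\partial^*H=0.\tag{3}$$

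### 2.3 Trees and diagrams

A *tree* $T$ is either a leaf $(i,k)$, of charge $k\mathbf e_i$ with $k\ge1$, or an ordered pair $(T_1,T_2)$ of trees, of charge $\gamma_T=\gamma_{T_1}+\gamma_{T_2}$. Write $v_T,f_T$ for $v_{\gamma_T},f_{\gamma_T}$. Define
$$D_{(i,k)}(x)=k|v_i||x-p_i|,\qquad D_T(x)=\min_y\big(D_{T_1}(y)+D_{T_2}(y)+|v_T||x-y|\big).$$
By induction, $D_T$ is proper if $v_T\ne0$ and constant otherwise, so the minimum exists. Also $D_T$ is $|v_T|$-Lipschitz, and $0\le D_T\le D_{T_1}+D_{T_2}$. Put
$$D_\gamma=\min_{\gamma_T=\gamma}D_T,\qquad P_\gamma=\{x:D_\gamma(x)=f_\gamma(x)\}.$$

Call the data **admissible** if

- $P_\gamma=\emptyset$ whenever $v_\gamma=0$, and
- $p_j\in P_\gamma$ only when $\gamma\in\mathbb N\mathbf e_j$.

Lemma 1 shows that $D_\gamma\ge f_\gamma$, that generic sources are admissible, and that for admissible data each nonempty $P_\gamma$ is a ray with direction $v_\gamma$.

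For admissible data, fix $N$ and work modulo degree $>N$. Regard $\Sigma_N=\bigcup_{|\gamma|\le N}P_\gamma$ as an oriented graph. Its vertices are the endpoints and transversal crossings of the rays.

A *diagram* assigns to each edge $\mathfrak d$ an element $\theta_{\mathfrak d}\in\mathbb V$ whose logarithm involves only charges $\gamma$ with $\mathfrak d\subset P_\gamma$. A path $\mathfrak c$ is *generic* if it avoids the vertices, has endpoints off $\Sigma_N$, and crosses edges transversally. Let $\Theta_{\mathfrak c}$ be the product of the $\theta_{\mathfrak d}^{\pm1}$ along $\mathfrak c$, with later factors on the left and sign $+$ for a crossing from right to left.

A diagram is a *consistent completion* if the edge starting at $p_i$ carries $\theta_i$, and the product around every vertex other than a source is $1$.

### 2.4 Holonomy

Suppose $\Phi\in\mathfrak g^1$ satisfies $\bar\partial\Phi+\frac12[\Phi,\Phi]=0$ on a disc containing $q$. There is a unique $g_q=e^\phi$, with $\phi\in\mathfrak g^0$ on that disc, such that $\bar\partial+\Phi=g_q\bar\partial g_q^{-1}$ and $\phi(q)=0$. Indeed, the equation reads
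$$\bar\partial\phi=-\Phi-\sum_{k\ge1}\frac{\operatorname{ad}_\phi^k\bar\partial\phi}{(k+1)!}.\tag{4}$$
Once it is solved in lower degrees, the next term on the right is the leading term of a difference of two MC elements. It is therefore closed, and we integrate it from $q$.

Any two solutions of $\bar\partial+\Phi=g\bar\partial g^{-1}$ differ by right multiplication by an element of $\mathbb V$. For a path $\mathfrak c$ from $q$ to $q'$, continue $g_q$ along $\mathfrak c$ and set
$$\operatorname{Hol}(\mathfrak c)=g_{q'}^{-1}g_q\in\mathbb V.$$
This is homotopy invariant and multiplicative, with later paths on the left.

### 2.5 The theorem

**Main Theorem.** *Fix initial data satisfying (1) and a number $R\ge0$. Put*
$$\mathbb D_i=\{|x-p_i-\hbar Rv_i|\le\hbar\},\qquad U_\hbar^\circ=U_\hbar\setminus\textstyle\bigcup_i\mathbb D_i.$$
*There are source terms $S_i=\sum_kS_{ik}z_i^k\in\mathfrak g^2$, supported in $\mathbb D_i$, such that the solution $\Phi=\sum\Phi_\gamma z^\gamma$ of*
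$$\Phi=H\Big(\sum_iS_i-\tfrac12[\Phi,\Phi]\Big)\tag{5}$$
*has the following properties.*

**(A) Equation.** *Over $U_\hbar^\circ$ we have $\bar\partial\Phi+\frac12[\Phi,\Phi]=0$ and $\bar\partial^*\Phi=0$.*

**(B) Convergence.** *Suppose the $\theta_i$ are convergent, and let $\rho>0$. There is $R_0$, independent of $\hbar$ and of the $p_i$, with the following property. For $R\ge R_0$ and all small $\hbar$ (all $\hbar\le1$ in the half-plane case), the series converges absolutely and uniformly on*
$$\mathcal X_\rho=\{(t,\zeta)\in\mathbb C^\ell\times X:\ |z_i|\,e^{f_{\mathbf e_i}/\hbar}<\rho\text{ for all }i\}.$$
*Its sum is smooth and is holomorphic in $t$. Over $U_\hbar^\circ$, for each $t$, it defines an integrable complex structure together with a holomorphic structure on $E$.*

**(C) Concentration.** *For all $\gamma$, $s\ge0$ and $0<\epsilon<1$, there is $C$ independent of $x$ and $\hbar$ with*
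$$|\nabla^s\Phi_\gamma|\le C\exp\Big(-\frac{(1-\epsilon)D_\gamma(x)-f_\gamma(x)}{\hbar}\Big).$$

**(D) Scattering.** *Suppose the data are admissible. For every $N$ there is a unique consistent completion, and it takes values in the extended tropical vertex group. For every generic path $\mathfrak c$ there is $c>0$ such that*
$$\big(\log\operatorname{Hol}(\mathfrak c)\big)_\gamma=(\log\Theta_{\mathfrak c})_\gamma+O(e^{-c/\hbar})\qquad(|\gamma|\le N).$$
*The same estimate holds, with derivatives, for the continued gauge $\log g_q$ near the end of $\mathfrak c$.*

The function $|z_i|e^{f_{\mathbf e_i}/\hbar}$ does not depend on $x$ or $\hbar$. For $n=2$ it equals $|t_i|$, so $\rho=2$ gives convergence on all of $X$ at $t_1=\dots=t_\ell=1$.

## 3. Trees

Let $\nu(T)$ be the number of subtrees $T'$ of $T$, including $T$ itself, with $v_{T'}=0$. Call these subtrees *null*.

**Lemma 1.**

(a) *$D_\gamma\ge f_\gamma$, and $P_\gamma\cap P_{\gamma'}\subset P_{\gamma+\gamma'}$.*

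(b) *For admissible data, each nonempty $P_\gamma$ is a closed ray with direction $v_\gamma$, and $P_{k\mathbf e_i}=p_i+\mathbb R_{\ge0}v_i$. Two of these rays with opposite directions never meet.*

(c) *The data are admissible for $(p_1,\dots,p_\ell)$ outside a countable union of hyperplanes. They are also admissible if $\langle e,v_i\rangle>0$ for all $i$ and all sources lie on one line $\langle e,x\rangle=\mathrm{const}$.*

(d) *$D_T\ge c_1\nu(T)$ for all $T$, with a constant $c_1>0$.*

*Proof.* (a) For leaves, $D_T\ge f_T$ is the Cauchy–Schwarz inequality. For $T=(T_1,T_2)$,
$$(D_T-f_T)(x)=\min_y\Big[(D_{T_1}-f_{T_1})(y)+(D_{T_2}-f_{T_2})(y)+\big(|v_T||x-y|-\langle v_T,x-y\rangle\big)\Big].$$
All three terms are nonnegative by induction, which gives (a). Put $P_T=\{D_T=f_T\}$. The formula also gives
$$P_{(i,k)}=p_i+\mathbb R_{\ge0}v_i,\qquad P_T=(P_{T_1}\cap P_{T_2})+\mathbb R_{\ge0}v_T\quad(v_T\neq0).\tag{6}$$
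If $v_T=0$, then $P_T$ is empty exactly when $P_{T_1}\cap P_{T_2}$ is.

(b) Put $\lambda_\gamma(x)=\sum\gamma_i\det(v_i,x-p_i)$. This is additive in $\gamma$ and constant in the direction $v_\gamma$. By (6) and induction, $P_\gamma$ lies in the line $\lambda_\gamma=0$. It is closed and stable under adding $\mathbb R_{\ge0}v_\gamma$, and $f_\gamma\ge0$ on it. So it is empty or a ray. The formula for $P_{k\mathbf e_i}$ follows from (6).

Suppose $P_\gamma$ and $P_{\gamma'}$ meet and have opposite directions. Choose positive integers $k,k'$ with $|kv_\gamma+k'v_{\gamma'}|<c_0$. This vector must then vanish, while $P_{k\gamma+k'\gamma'}\neq\emptyset$ by (a). This contradicts admissibility.

(c) If $\gamma\notin\mathbb N\mathbf e_j$, then $\lambda_\gamma(p_j)$ is a nonzero linear function of $(p_1,\dots,p_\ell)$. Suppose none of these functions vanishes. Then $\lambda_\gamma$ is a nonzero constant whenever $v_\gamma=0$. By the induction in (b), a smallest null tree with $P_T\ne\emptyset$ would give a zero of $\lambda_{\gamma_T}$. So no such tree exists. Then $P_\gamma\subset\{\lambda_\gamma=0\}$ for all $\gamma$, which gives the second condition.

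In the second situation no $v_\gamma$ vanishes. By (6) and induction, every $P_T$ lies in the closed half-plane on the positive side of the line of sources. It meets that line only if all leaves of $T$ have the same index $i$, and then only at $p_i$.

(d) Draw $T$ with one outgoing edge for each subtree $T'$, of weight $|v_{T'}|$. Then $D_T(x)$ is the least weighted length of a map to the plane sending the leaves to their sources and the outgoing end to $x$.

The two children of a null subtree are either both null or both non-null. So at least half of the null subtrees have non-null children. Delete all null edges. The top vertices of these subtrees then lie in distinct components.

Each such component contains a leaf, and the vectors $kv_i$ of its leaves sum to zero. It therefore joins two different sources, and has weighted length at least $c_0\min_{i\ne j}|p_i-p_j|$. Take $c_1$ to be half of this number. (If $\ell=1$, there are no null subtrees.) ∎

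## 4. Estimates uniform in the charge

Put $\Lambda_\gamma=1+|v_\gamma|$. For a coefficient $\alpha$ of charge $\gamma$ and a Lipschitz function $\psi(\xi)\ge0$, define
$$\|\alpha\|_{s,\psi}=\sum_{j=0}^s\Lambda_\gamma^{\,s-j}\,\|e^\psi\nabla^j\hat\alpha\|_{L^2(\mathbb R^2)} .$$
These norms increase with $s$ and with $\psi$. The next lemma says that $H$ regains exactly what the bracket loses, uniformly in the charge.

**Lemma 2.** *Let $\alpha,\alpha'$ have charges $\gamma,\gamma'$, and suppose $|\nabla\psi|\le|v_\gamma|$ and $|\nabla\psi'|\le|v_{\gamma'}|$. The following hold with constants independent of the charges, the weights, the sources and $\hbar$.*

(a) *$\Lambda_\gamma^{k}\,\|e^\psi\nabla^j\hat\alpha\|_{L^\infty}\le C\|\alpha\|_{k+j+2,\psi}$.*

(b) *The operators $\partial_{\zeta_j}$ and $\partial_{\bar\zeta_j}$ are bounded from $\|\cdot\|_{s+1,\psi}$ to $\|\cdot\|_{s,\psi}$.*

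(c) *For $s\ge2$, products of components satisfy $\|\alpha\alpha'\|_{s,\psi+\psi'}\le C\|\alpha\|_{s,\psi}\|\alpha'\|_{s,\psi'}$. Consequently*
$$\|[\alpha,\alpha']\|_{s,\psi+\psi'}\le C\|\alpha\|_{s+1,\psi}\|\alpha'\|_{s+1,\psi'}.$$

(d) *If $v_\gamma\ne0$ and $|\nabla\psi|\le(1-\epsilon)|v_\gamma|$, then $\|H\alpha\|_{s+1,\psi}\le C_\epsilon\|\alpha\|_{s,\psi}$. If $v_\gamma=0$, the same holds with constant $C\hbar^{-2}$.*

*Proof.* (a) We have $|\nabla(e^\psi u)|\le e^\psi(|\nabla u|+\Lambda_\gamma|u|)$. So the embedding $W^{1,2}(\mathbb R^2)\subset L^4$ gives
$$\Lambda_\gamma^k\|e^\psi\nabla^j\hat\alpha\|_{L^4}\le C\|\alpha\|_{k+j+1,\psi}.\tag{7}$$
The embedding $W^{1,4}\subset L^\infty$ then gives (a).

(b) This follows from (1) and (2).

(c) Use $\widehat{\alpha\alpha'}=\hat\alpha\hat\alpha'$, the inequality $\Lambda_{\gamma+\gamma'}\le\Lambda_\gamma+\Lambda_{\gamma'}$, and the Leibniz rule. We must bound in $L^2$ the products
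$$(\Lambda_\gamma^ke^\psi\nabla^j\hat\alpha)\,(\Lambda_{\gamma'}^{k'}e^{\psi'}\nabla^{j'}\hat\alpha'),\qquad k+j+k'+j'=s.$$
If $k+j$ and $k'+j'$ are both positive, apply (7) to both factors. Otherwise put the factor of order zero in $L^\infty$, using (a). The bracket estimate follows from this and (b).

(d) Let $v=v_\gamma\ne0$. Replacing $\psi$ by $\min(\psi,L)$ and letting $L\to\infty$, we may assume $\psi$ is bounded. Suppose $u\in W^{1,2}$ satisfies
$$(|v|^2-\Delta)u=F_0+\partial_1F_1+\partial_2F_2.$$
Pair this equation with $e^{2\psi}\bar u$. The real part of the left side is
$$\int|\nabla(e^\psi u)|^2+(|v|^2-|\nabla\psi|^2)|e^\psi u|^2\ \ge\ \epsilon\,\mathcal E^2,\qquad \mathcal E^2:=\int|\nabla(e^\psi u)|^2+|v|^2|e^\psi u|^2.$$
After integration by parts, the right side is at most $C\mathcal E\mathcal F$, where
$$\mathcal F=|v|^{-1}\|e^\psi F_0\|_{L^2}+\|e^\psi F_1\|_{L^2}+\|e^\psi F_2\|_{L^2}.$$
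Hence $\|e^\psi\nabla u\|_{L^2}+|v|\,\|e^\psi u\|_{L^2}\le C_\epsilon\mathcal F$.

Apply this to $u=(|v|^2-\Delta)^{-1}\hat\alpha$ with $F_0=\hat\alpha$, and to $\partial_au$ with $F_a=\hat\alpha$. Since $|v|\ge c_0$, we obtain $\|G\alpha\|_{2,\psi}\le C_\epsilon\|\alpha\|_{0,\psi}$. As $G$ commutes with derivatives, $\|G\alpha\|_{s+2,\psi}\le C_\epsilon\|\alpha\|_{s,\psi}$. Now use (b).

If $v_\gamma=0$, then $\psi$ is constant. The operator $\nabla^2G_0$ is bounded on every $W^{s,2}$, by Plancherel's theorem. The kernel of $\nabla G_0$ is $O(1/|\xi|)$, and $\operatorname{supp}\chi$ has diameter $O(\hbar^{-2})$. By Young's inequality, $\nabla G_0$ has norm $O(\hbar^{-2})$ on $L^2(\operatorname{supp}\chi)$. The derivatives of $\chi$ are bounded uniformly in $\hbar$, and the claim follows. ∎

## 5. A source with prescribed monodromy

The monodromy around a source depends nonlinearly on the source term. To make it exactly $\theta_i$, we construct the holomorphic coordinates first and read off the source term afterwards.

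In this section there is a single wall, with $p=0$, so nothing depends on $\hbar$. Write $\theta=\exp(A+\partial_b)$, where $A=\sum A_kz^k$ and $b=\sum b_kz^k$.

An element $g\in\exp\mathfrak g^0$ is determined by the coordinates $g\zeta$ and the frame $g\mathbf 1$, where $\mathbf 1$ is the standard frame of $E$. Indeed, the map $\log g\mapsto(g\mathbf 1-\mathbf 1,\,g\zeta-\zeta)$ is the identity plus differential polynomials, without constant term, in components of lower degree. So it is bijective, and its inverse has the same form.

**Proposition 3.** *There is $\Pi=\sum\Pi_kz^k\in\mathfrak g^1$, with all norms $\|\Pi_k\|_{s,0}$ finite, such that:*

(a) *$\bar\partial^*\Pi=0$, and $S:=\bar\partial\Pi+\frac12[\Pi,\Pi]$ is supported in $|\xi|\le1$.*

(b) *On $|\xi|>1$ we have $\bar\partial+\Pi=g\bar\partial g^{-1}$ for a multivalued $g$, which becomes $g\theta$ after one counterclockwise turn. On the half-plane $\langle v,\xi\rangle<-|v|$, one branch satisfies $|\nabla^s(\log g)_k|\le C_{k,s}\,e^{k\langle v,\xi\rangle}$.*

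(c) *If $\theta$ is convergent, then $\|S_k\|_{4,0}\le C^k$.*

*Proof.* **The ansatz.** Take positively oriented orthonormal coordinates $(\xi_\parallel,\xi_\perp)$, with $\xi_\parallel$ along $v$. Choose a smooth function $\beta$ equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$. Put
$$\eta=\beta(\xi_\parallel)\beta'(\xi_\perp)\,d\xi_\perp=\eta_1d\xi_1+\eta_2d\xi_2,\qquad J=\eta\otimes(A,b)\in\mathfrak g^1.$$
The form $\eta$ is closed outside the unit disc and has period $1$ around it. It is supported in a half-strip along $v$. Thus all $\|J_k\|_{s,0}$ are finite, and $\|J_k\|_{5,0}\le C^k$ in the convergent case.

For an unknown $y=(B,u)\in\mathfrak g^0$ with $\langle m,u\rangle=0$, define
$$Y_a=\Big(\big(\partial_aB+\eta_a(1+B)A\big)(1+B)^{-1},\ \ \partial_au+\eta_ab\Big),\qquad a=1,2,$$
where $\partial_a$ acts on coefficients. Define $\Pi=\sum_a(\mathcal A_a,\varphi_a)\,d\bar\zeta_a$ by
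$$(\mathcal A_a,\varphi_a)=-\tfrac12\big(Y_a+\varphi_a^1Y_1+\varphi_a^2Y_2\big).\tag{8}$$
This linear system has a unique solution, which is a convergent power series in the entries of $Y_1,Y_2$. Pairing its vector part with $m$ gives $\langle m,\varphi_a\rangle=0$. Moreover
$$\Pi=-\bar\partial y-\tfrac12J+Q(y,\bar\partial y,J),\tag{9}$$
where $Q$ is a fixed convergent power series with terms of order at least two.

**Monodromy.** Outside the unit disc write $\eta=dh$ locally. Let $g$ be determined by
$$g\zeta=\zeta':=\zeta+u+hb,\qquad g\mathbf 1=F:=(1+B)e^{hA}.$$
Then $Y_a=\big((\partial_aF)F^{-1},\,\partial_a(\zeta'-\zeta)\big)$. Since $\partial_{\varphi_a}z=0$, the operator $\partial_{\bar\zeta_a}+\partial_{\varphi_a}$ acts on the coefficients of a series in $z$ as $\frac12(\partial_a+\varphi_a^1\partial_1+\varphi_a^2\partial_2)$. So (8) says precisely that $\bar\partial+\Pi$ annihilates $\zeta'$ and $F$.

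The operator $g\bar\partial g^{-1}$ also annihilates them. An element of $\mathfrak g^1$ that annihilates $\zeta'$ and $F$ vanishes, as its lowest-degree term shows. Hence $\bar\partial+\Pi=g\bar\partial g^{-1}$, and $S=0$ outside the disc.

One turn replaces $h$ by $h+1$, and so replaces $(\zeta',F)$ by $(\zeta'+b,Fe^A)$. We have $\theta\zeta=\zeta+b$ and $\theta\mathbf 1=e^A$. Also $gz=z$, because $\langle m,\zeta'-\zeta\rangle=0$. Thus the new pair is $(g\theta\zeta,\,g\theta\mathbf 1)$, as required.

**Gauge condition.** Choose $y$ to solve
$$y=H\big(-\tfrac12J+Q(y,\bar\partial y,J)\big).\tag{10}$$
This determines $y_k$ recursively, and all $\|y_k\|_{s,0}$ are finite by Lemma 2. The recursion preserves $\langle m,u\rangle=0$, because $H$ acts componentwise on $\mathfrak a$. By (10), $\bar\partial^*\bar\partial y=\square y=\bar\partial^*(-\frac12J+Q)$. So (9) gives $\bar\partial^*\Pi=0$, proving (a).

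By Lemma 2(a), $|\nabla^sy_k|\le C_{k,s}e^{k\langle v,\xi\rangle}$. On the half-plane in (b) we may take $h=0$. There $\log g$ is obtained from $y$ by the inverse map described above, which preserves such bounds. This proves (b).

**Convergence.** Let $\mathcal B_s$ be the Banach space of series with norm $\sum_k\delta^k\|\alpha_k\|_{s,0}$. By Lemma 2, multiplication on $\mathcal B_5$ and the maps $\bar\partial:\mathcal B_6\to\mathcal B_5$ and $H:\mathcal B_5\to\mathcal B_6$ are bounded independently of $\delta$. The $\mathcal B_5$-norm of $J$ tends to $0$ with $\delta$.

Since $Q$ has order at least two, for small $\delta$ the right side of (10) is a contraction of a small ball in $\mathcal B_6$. Its fixed point is the formal solution. Hence $\Pi\in\mathcal B_5$ and $S\in\mathcal B_4$, proving (c). ∎

For each $i$, apply Proposition 3 to $\theta_i$. Translate all coefficients by $p_i/\hbar+Rv_i$ in the variable $\xi$, and replace $z$ by $z_i$. This defines $\Pi^{(i)}$ and the source term $S_i$ of the theorem.

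Translation commutes with all our operations. Since $\bar\partial^*\Pi^{(i)}=0$, we have $H\bar\partial\Pi^{(i)}=G\square\Pi^{(i)}=\Pi^{(i)}$. Therefore
$$\Pi^{(i)}=H\big(S_i-\tfrac12[\Pi^{(i)},\Pi^{(i)}]\big).$$
Comparing with (5), we see that **the part of $\Phi$ with charges in $\mathbb N\mathbf e_i$ equals $\Pi^{(i)}$.**

## 6. Proof of (A), (B) and (C)

The solution of (5) is $\Phi=\sum_T\Phi_Tz^{\gamma_T}$, where
$$\Phi_{(i,k)}=HS_{ik},\qquad \Phi_{(T_1,T_2)}=-\tfrac12H[\Phi_{T_1},\Phi_{T_2}].$$
Use the weights $\psi_T(\xi)=(1-\epsilon)D_T(\hbar\xi)/\hbar$. They satisfy $|\nabla\psi_T|\le(1-\epsilon)|v_T|$ and $\psi_T\le\psi_{T_1}+\psi_{T_2}$. For $s\ge2$, Lemma 2(c,d) and induction give
$$\|\Phi_T\|_{s+1,\psi_T}\le C_{s,\epsilon}^{|\gamma_T|}\;\hbar^{-2\nu(T)}\prod_{\text{leaves }(i,k)}\|S_{ik}\|_{s,\psi_{(i,k)}}.\tag{11}$$

Let $S^0_{ik}$ denote the untranslated source coefficient from Proposition 3. Then $\hat S_{ik}$ is a translate of $e^{-kR|v_i|^2}\hat S^0_{ik}$. On its support, $\psi_{(i,k)}\le(1-\epsilon)kR|v_i|^2+k|v_i|$. Thus
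$$\|S_{ik}\|_{s,\psi_{(i,k)}}\le e^{k|v_i|-\epsilon kR|v_i|^2}\,\|S^0_{ik}\|_{s,0}.\tag{12}$$
The right side is independent of $\hbar$ and of the sources.

**(A).** By (11) and (12), all terms are defined and smooth. Apply (3) to (5).

**(C).** Use (11) and (12) with $\epsilon/2$ in place of $\epsilon$, together with Lemma 2(a). They give
$$|\nabla^s\hat\Phi_T|\le C\hbar^{-2\nu(T)}e^{-(1-\epsilon/2)D_T/\hbar}.$$
By Lemma 1(d), $\hbar^{-2\nu(T)}e^{-\epsilon D_T/2\hbar}$ is bounded. Multiply by $e^{f_T/\hbar}$ and sum over the finitely many trees of charge $\gamma$.

**(B).** Take $s=4$ and $\epsilon=\frac12$. Then $\psi_T\ge c_1\nu(T)/2\hbar$. By (11), (12) and Proposition 3(c),
$$\|\Phi_T\|_{5,0}\le\big(C_1e^{-Rc_0^2/2}\big)^{|\gamma_T|}\big(\hbar^{-2}e^{-c_1/2\hbar}\big)^{\nu(T)},$$
with $C_1$ independent of $\hbar$, $R$ and the sources. The last factor is at most $1$ for small $\hbar$, and equals $1$ in the half-plane case.

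With $\gamma=\gamma_T$, write $\Phi_Tz^\gamma=\hat\Phi_T\cdot z^\gamma e^{f_\gamma/\hbar}$. On $\mathcal X_\rho$ the second factor has modulus less than $\rho^{|\gamma|}$. Each coordinate derivative along $X$ multiplies it by a number of size at most $|m_\gamma|\le C\Lambda_\gamma$. By Lemma 2(a), the $C^3$-norm of $\Phi_Tz^\gamma$ along $X$ is at most $C\rho^{|\gamma|}\|\Phi_T\|_{5,0}$.

There are at most $(8\ell)^N$ trees of degree $N$. Indeed, there are at most $2^N$ sequences of leaf degrees. For each sequence there are at most $4^N$ shapes and $\ell^N$ choices of indices. Hence
$$\sum_T\|\Phi_Tz^{\gamma_T}\|_{C^3}\le C\sum_{N\ge1}\big(8\ell\rho\,C_1e^{-Rc_0^2/2}\big)^N.$$
For large $R$ this is finite, and as small as we please. The sum is thus holomorphic in $t$, is $C^3$ along $X$, and satisfies (A) classically.

Over $U^\circ_\hbar$ it therefore satisfies $\square\Phi+\frac12\bar\partial^*[\Phi,\Phi]=0$. The principal part of this quasilinear system differs from $\square$ by coefficients of size $O(|\Phi|)$. So the system is strongly elliptic, and $\Phi$ is smooth by Schauder theory. Near the discs $\mathbb D_i$ the same argument applies with right side $\bar\partial^*\sum S_i$, and near the cutoff region it applies to (5), once the source is known to be smooth. We check this last point, and global smoothness, directly as follows.

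Fix $s$. Since the preceding estimates hold at every Sobolev order, smoothness is immediate for small $t$. To reach the whole of $\mathcal X_\rho$, note that the sum $y$ of §5 is a $C^4$ solution of $\square y=\bar\partial^*(-\frac12J+Q)$ on its domain of convergence. This system is strongly elliptic when $\delta$ is small, and $J$ is smooth. So $y$, $\Pi$ and $S$ are smooth there. Translation by $Rv_i$ enlarges that domain by the factor $e^{R|v_i|^2}$ in $t_i$, so $\sum S_i$ is smooth on $\mathcal X_\rho$ for large $R$. Now let $\pi_0$ be the projection onto the charges with $m_\gamma=0$, which is averaging over the compact torus. By (5),
$$\square(1-\pi_0)\Phi=(1-\pi_0)\bar\partial^*\Psi,\qquad \pi_0\Phi=\chi\bar\partial^*G_0\chi\,\pi_0\Psi,\qquad \Psi=\textstyle\sum S_i-\frac12[\Phi,\Phi].$$
Thus $\square\Phi$ equals $(1-\pi_0+\chi^2\pi_0)\bar\partial^*\Psi$ plus terms as regular as $\Psi$. The operator $\pi_0$ commutes with derivatives and has norm one on the Hölder spaces of torus-invariant domains. The second-order perturbation of $\square$ is therefore still of size $O(|\Phi|)$, and the Schauder bootstrap applies on all of $\mathcal X_\rho$.

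Finally, write $\Phi=\sum_j\Phi_{\bar j}\,d\bar\zeta_j$. Over $U_\hbar^\circ$ the $n$ operators $\partial_{\bar\zeta_j}+\Phi_{\bar j}$ commute, by the MC equation. As $\Phi$ is small, their vector parts span the $(0,1)$-bundle of an almost complex structure. It is integrable by the Newlander–Nirenberg theorem. The operators then define a holomorphic structure on $E$ by the Koszul–Malgrange theorem. ∎

## 7. Proof of (D)

We do not evaluate any tree integral. Instead we use the rigidity of the Kontsevich–Soibelman recursion [KS1], which holds over any coefficient ring.

**Lemma 4.** *Let the data be admissible, and let $\mathcal R\supset\mathbb C$ be a commutative algebra. There is at most one consistent completion with coefficients in $\mathcal R$. If it exists, each $\log\theta_{\mathfrak d}$ lies in the complex Lie algebra generated by the homogeneous parts of the $\log\theta_i$.*

*Proof.* Induct on $|\gamma|$. Take a vertex on $P_\gamma$ that is not a source. At most two edges at this vertex lie in $P_\gamma$. By the Baker–Campbell–Hausdorff formula, consistency expresses
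$$(\log\theta_{\rm out})_\gamma-(\log\theta_{\rm in})_\gamma$$
as a rational Lie polynomial in components of lower degree. At the initial point of $P_\gamma$ the second term is absent.

A source lies on $P_\gamma$ only if $\gamma=k\mathbf e_i$. It is then the initial point, and the outgoing value is prescribed. Walking along $P_\gamma$ determines every $\gamma$-component, and each has the stated form. ∎

Consider families of smooth functions of $x$, defined for small $\hbar$. Call a family

- *moderate* if each derivative is $O(e^{\epsilon/\hbar})$ on each compact set, for every $\epsilon>0$;
- *negligible* if each derivative is $O(e^{-c/\hbar})$ on each compact set, for some $c>0$.

Negligible families form an ideal in the algebra of moderate families. Both classes are stable under differentiation, multiplication by $\hbar^{\pm1}$, and integration along segments. Let $\mathcal R$ be the ring of moderate constants modulo negligible constants. It contains $\mathbb C$.

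Work modulo degree $>N$. By (C) and Lemma 1(a), each $\Phi_\gamma$ is moderate, and is negligible off $P_\gamma$. Any compact set avoiding the sources lies in $U^\circ_\hbar$ for small $\hbar$.

On a disc whose closure avoids the sources, induction in (4) gives three facts.

- (i) $\log g_q$ is moderate.
- (ii) Let $\mathcal C$ be a set of charges closed under addition. If $\Phi_\gamma$ is negligible for all $\gamma\notin\mathcal C$, then so is $(\log g_q)_\gamma$. Indeed, a bracket of total charge outside $\mathcal C$ has a factor of charge outside $\mathcal C$.
- (iii) If two moderate MC elements differ negligibly, so do the logarithms of their gauges $g_q$.

By (i), each path avoiding the sources has a class $[\operatorname{Hol}(\mathfrak c)]\in\mathbb V(\mathcal R)$. We show that these classes come from a consistent completion over $\mathcal R$.

*Paths off the walls.* By (ii) with $\mathcal C=\emptyset$, a path disjoint from $\Sigma_N$ has class $1$.

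*Edges.* For an edge $\mathfrak d$, let $\bar\theta_{\mathfrak d}$ be the class of a short path crossing it from right to left. Two such paths are opposite sides of a thin rectangle whose other sides miss $\Sigma_N$. So $\bar\theta_{\mathfrak d}$ does not depend on the choice. The set $\mathcal C=\{\gamma:\mathfrak d\subset P_\gamma\}$ is closed under addition, by Lemma 1(a). By (ii), $\log\bar\theta_{\mathfrak d}$ involves only charges in $\mathcal C$. Thus the $\bar\theta_{\mathfrak d}$ form a diagram, and its path-ordered products are the classes $[\operatorname{Hol}(\mathfrak c)]$.

*Vertices other than sources.* The MC equation holds on a full disc around such a vertex. So the holonomy around it is exactly $1$.

*Sources.* Take a small counterclockwise circle around $p_i$, based at $q=p_i-\delta v_i$ with $\delta>0$ fixed. By admissibility and the last statement of §5, $\Phi-\Pi^{(i)}$ is negligible near this circle. By (iii), we may compute its class using $\Pi^{(i)}$.

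Let $g$ be the translate of the branch in Proposition 3(b), and write $g_q=g\kappa$ with $\kappa\in\mathbb V$. The holonomy is $\kappa^{-1}\theta_i\kappa$. Near $q$, the family $\log g$ is negligible by Proposition 3(b), and $\log g_q$ is negligible by (ii). Hence $[\kappa]=1$, and the edge starting at $p_i$ carries $\theta_i$.

We have constructed a consistent completion over $\mathcal R$. By Lemma 4 it is unique and has complex coefficients. It lies in the extended tropical vertex group, because the condition $\langle m_\gamma,b\rangle=0$ is preserved by brackets. The equality $[\operatorname{Hol}(\mathfrak c)]=\Theta_{\mathfrak c}$ is the asserted estimate.

Finally, near the endpoint $q'$ we have $g_q=g_{q'}\operatorname{Hol}(\mathfrak c)$, and $\log g_{q'}$ is negligible by (ii). This gives the statement about the gauge. ∎

## 8. Consequences

### 8.1 Diagrams of lines

**Corollary 5.** *Consider finitely many distinct lines with directions $v_i$ in an open half-plane, carrying factors $\theta_i$. Let $U\subset\mathbb R^2$ be bounded and open. For small $\hbar$ there is an MC solution over $U$, in the Hodge gauge, that recovers the consistent completion of this diagram with error $O(e^{-c/\hbar})$ at each order. It converges as in (B) if the $\theta_i$ are convergent. No genericity is required.*

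*Proof.* Choose $e$ with $\langle e,v_i\rangle>0$ for all $i$. Put the sources where the lines meet $\{\langle e,x\rangle=-L\}$. Take $L$ so large that $\overline U$ and all intersection points of the lines lie in $\{\langle e,x\rangle>-L\}$.

The data are admissible by Lemma 1(c). Extending the initial edges backwards turns the completion in (D) into a consistent diagram, obtained from the lines by adding outgoing rays. Now apply the Main Theorem. ∎

The case $n=\ell=2$ contains [Fa, Theorems 1.1 and 1.2]. There $z_i=w^{m_i}$, and $A_{ik},b_{ik}$ have entries in $t\,\mathbb C[[t]]$ tending to zero $t$-adically. Such coefficients are allowed. By construction, $\Phi_\gamma$ and the $\gamma$-component of each holonomy are polynomials of weight $\gamma$ in the $A_{ik},b_{ik}$, where these have weight $k\mathbf e_i$. The estimates pass to the coefficients of these polynomials by interpolation. After substitution, only finitely many $\gamma$ contribute to each power of $t$.

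### 8.2 2d-4d wall-crossing

Recall the data of [GMN, §2.3]; see also [Fa, §5]. We have a connected groupoid with $r$ objects, whose vertex groups are identified with a lattice $\Gamma$ carrying an antisymmetric pairing. There is an additive central charge $Z$ on morphisms.

The twisted groupoid algebra has product $X_aX_b=\sigma(a,b)X_{a+b}$ for composable morphisms, and zero otherwise. Here $\sigma$ is a sign cocycle restricting to $(-1)^{\langle\cdot,\cdot\rangle}$ on $\Gamma$. For $\delta\in\Gamma$, the element $X_\delta$, summed over all objects, is central. The elementary automorphisms are
$$\mathsf S_a:X_b\mapsto(1-\mu tX_a)X_b(1+\mu tX_a),\qquad \mathsf K_\delta:X_b\mapsto(1-tX_\delta)^{-\omega(\delta,b)}X_b.$$
Here $a$ joins two different objects, $\omega(\delta,\cdot)$ is additive, and $\omega(\delta,\delta)=0$.

Let $F_1,\dots,F_\ell$ be such automorphisms, with separate parameters $t_i$ and with central charges in $\operatorname{Re}Z>0$. By induction on degree, there is a unique factorisation
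$$F_\ell\cdots F_1=\prod_\vartheta F_\vartheta\qquad(\vartheta\text{ decreasing from left to right})\tag{13}$$
in which $\log F_\vartheta$ involves only charges with $\arg Z=\vartheta$. The 2d-4d wall-crossing formula is the case where the left side is the ordered product before crossing a wall. An infinite product reduces to this case at each finite order.

**Corollary 6.** *For any $\Gamma,\sigma,\omega,\mu$ and $Z$, the identity (13) is realised by a convergent deformation of a holomorphic pair, as in the Main Theorem. At each order, the holonomy across the unbounded walls of direction $\vartheta$ converges exponentially fast to an operator inducing $F_\vartheta$.*

*Proof.* Let $M\cong\Gamma\oplus\mathbb Z^{r-1}$ be the abelian group generated by the morphisms, with relations $[a+b]=[a]+[b]$. The maps $Z$ and $\omega(\delta,\cdot)$ extend linearly to $M$. Adding a summand $\mathbb Z^2$ if necessary, we may assume $Z$ has real rank two. Embed $M$ as a lattice in $\mathbb R^n$ so that $v=Z$.

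On $\Gamma$, the cocycle $\sigma$ is the coboundary of a quadratic refinement. A connected groupoid is equivalent to its vertex group, so $\sigma(a,b)=\varepsilon(a)\varepsilon(b)\varepsilon(a+b)$ for some signs $\varepsilon$. Hence
$$X_a\longmapsto\varepsilon(a)\,w^{[a]}E_{ij}\qquad(a\in\Gamma_{ij})$$
embeds the twisted algebra in $\operatorname{Mat}_r(\mathbb C[M])$. Here $\Gamma_{ij}$ is the set of morphisms joining $i$ and $j$, and $E_{ij}$ is a matrix unit. By centrality, $X_\delta$ maps to a scalar $\varepsilon(\delta)w^{[\delta]}$. This is an algebraic form of the vector bundle picture of [GMN].

Choose $b_\delta\in\mathbb C^n$ with $\partial_{b_\delta}w^m=\omega(\delta,m)w^m$. Then $\mathsf S_a$ and $\mathsf K_\delta$ are conjugation by
$$\exp\big(-\mu\,\varepsilon(a)\,t\,w^{[a]}E_{ij}\big)\qquad\text{and}\qquad\exp\Big(\sum_{k\ge1}\tfrac1k\big(\varepsilon(\delta)\,t\,w^{[\delta]}\big)^k\partial_{b_\delta}\Big),$$
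respectively. After rescaling the $t_i$, these are convergent factors $\theta_i$ in the sense of §2.1, because $\omega(\delta,\delta)=0$.

Put $p_i=(0,i)$. The data are admissible by Lemma 1(c). At order $N$, a long upward segment just to the right of the sources has path-ordered product $\theta_\ell\cdots\theta_1$. Within the right half-plane it is homotopic to a large arc, which crosses the unbounded edges in order of increasing direction. By consistency, $\theta_\ell\cdots\theta_1=\prod_\vartheta\theta_\vartheta$, where $\theta_\vartheta$ is the product over the unbounded edges of direction $\vartheta$.

By Lemma 4, conjugation by each $\theta_\vartheta$ preserves the completed groupoid algebra. By uniqueness in (13), it induces $F_\vartheta$. Parts (B) and (D) finish the proof. ∎
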